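\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bw}{\bm w}
\newcommand{\bt}{\bm t}
\newcommand{\bs}{\bm s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Binary Hypothesis Testing Game with Ergodic Sources:
How Much Training Data Does the Attacker Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defender must decide whether a sequence of length $n$ comes from a source $X$. An attacker modifies the output of another source $Y$, under a distortion constraint, so that it is accepted. The defender knows $X$ through $N$ training sequences and the attacker through $K$ independent ones. For memoryless sources and first order tests, it is known that the attacker gains no additional indistinguishable sources by seeing the defender's data. We study the game for stationary ergodic sources and unrestricted tests, and determine the security margin, that is, the distortion above which the attacker can defeat every test, in the local minimax sense. The margin has a sharp transition when $K$ is of order $nN$. If $K\ge\kappa nN$ for some $\kappa>0$, it equals the Ornstein transport cost between the sources, as it would for a fully informed attacker. If $K=o(nN)$ and $K=e^{nr+o(n)}$, it equals the transport cost under the constraint that the mutual information rate is at most $r$, and an optimal attack replays one of the training sequences. The optimality of replay assumes that one of the two sources is a B-process; the other bounds hold for all ergodic pairs. In particular, an attacker whose training set is subexponential and of size $o(nN)$ can do no better than discard his own sequence and submit a training sequence in its place.
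\end{abstract}

\begin{IEEEkeywords}
Hypothesis testing, adversarial signal processing, training data, sources with memory, security margin, optimal transport, Ornstein distance.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{detector} used for security has to work on inputs prepared to mislead it. A forger edits an image until it appears to come from a given camera, a spammer rewrites a message until it resembles ordinary mail, and an intruder shapes his traffic after that of legitimate users. In none of these cases does anybody hold a statistical model of the genuine data. The analyst collects examples, the adversary collects others, and each learns what he can. One would like to know how the outcome depends on the number of examples on each side.

Barni and Tondi \cite{BT14} formulated this problem as a game between a Defender, who runs a Neyman-Pearson test built from training data, and an Attacker, who alters a sequence subject to a distortion constraint. They assumed memoryless sources and a Defender who looks only at letter frequencies. They found that the set of sources which the Attacker can make indistinguishable from $X$ is the same whether he shares the Defender's training sequence or has an independent one of comparable length.

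Under those assumptions there is little to learn, since a source is described by finitely many parameters. In this paper we drop both assumptions. The amount of training data then becomes decisive, and its effect can be described exactly. To act as if he were fully informed, the Attacker needs of the order of $n$ times as many sequences as the Defender, where $n$ is the length of a sequence. With less, he is reduced to replaying what he has seen.

\subsection{Prior art}

The game with known sources was introduced in \cite{BT13}, and the game with training data in \cite{BT14}. The latter builds on the work of Ziv \cite{Ziv88} and Gutman \cite{Gut89} on tests with empirically observed statistics. In \cite{BT16}, the largest distortion at which two sources remain distinguishable was named the \emph{security margin}. It was shown to equal the optimal transport cost between the two letter distributions, both with known sources and with training data. Later papers treat corrupted training data \cite{BT18} and attackers who act under both hypotheses \cite{TMB19}. All these games are analyzed for memoryless sources and first order tests.

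The quantities in our formula are known from other problems. Transport costs between stationary processes go back to Ornstein \cite{Orn74} and to Gray, Neuhoff and Shields \cite{GNS75}; their estimation is studied in \cite{OMN21}. Transport under a mutual information constraint arises in source coding with a prescribed output law \cite{SLY15} and in concentration of measure \cite{BWO20}. It is related to random subsets of a type class in \cite{Liu26}.

Several papers in cryptography and learning theory are close in spirit. Dedi\'c \emph{et al.} \cite{DIRR09} prove that a steganographer who can only sample the cover source needs a number of samples exponential in the embedding rate. Garg \emph{et al.} \cite{GJMM20} place signatures in the data to stop efficient attackers. Gluch, Goldwasser and Struss \cite{GGS25} study how the resources of the two players decide between attack and defense, and give separations in sample complexity under cryptographic assumptions. Axelrod \emph{et al.} \cite{AGSV20} study how to fool a verifier who knows the distribution, and ask what changes if the verifier only has samples. To our knowledge, neither the threshold $nN$ nor the dependence of the security margin on the training sizes has been found before.

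\subsection{Contribution}

Let the Defender have $N$ training sequences, with $N\to\infty$ arbitrarily slowly, and let the Attacker have $K$. Let $\Delta_r(X,Y)$ be the least per-letter distortion of a stationary coupling of $Y$ and $X$ whose mutual information rate is at most $r$. We prove that the security margin is
\begin{equation}
\SM(X,Y)=
\begin{cases}
\Delta_\infty(X,Y) & \text{if } \liminf K/(nN)>0,\\[2pt]
\Delta_r(X,Y) & \text{if } K/(nN)\to0 \text{ and } \frac1n\log K\to r.
\end{cases}
\label{eq.main}
\end{equation}
The margin is defined by requiring the attack to work for all sources near $X$ (Definition \ref{def.margin}). Our results are as follows.
\begin{enumerate}
\item If $K\ge\kappa nN$, for an arbitrarily small constant $\kappa>0$, every test is defeated at every distortion above $\Delta_\infty$ by an attack that depends on neither source (Theorem \ref{th.large}, Section \ref{sec.large}). Below $\Delta_\infty$ even a fully informed Attacker is detected (Theorem \ref{th.shared}, Section \ref{sec.shared}).
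\item If $K=o(nN)$, there is one test, valid for all sources, against which no attack succeeds uniformly near $X$ at any distortion below $\Delta_r$ (Theorem \ref{th.converse}, Section \ref{sec.small}). No computational assumption is made.
\item Above $\Delta_r$, replaying a suitably chosen training sequence defeats all tests at once, provided that $X$ or $Y$ is a B-process (Theorem \ref{th.replay}, Section \ref{sec.small}). This class contains the memoryless sources, the mixing Markov sources and their hidden Markov images.
\item Unlike in \cite{BT14}, shared and independent training data give different margins. The failure of an Attacker with little data is also typical: it occurs, for infinitely many $n$, at a generic fixed source (Section \ref{sec.margin}).
\end{enumerate}
The substance of the paper is in 1) and 2), which meet without a gap. The appearance of $\Delta_\infty$ for an informed Attacker is the natural counterpart of \cite{BT16}. We borrow the use of surrogate detectors from \cite{Biggio13}, a change of measure inequality from PAC-Bayesian analysis \cite{McA99}, calibration by exchangeability from conformal prediction \cite{VGS05}, and a second moment argument of the soft covering type \cite{Cuff13}. The construction in 2) is related to authentication with subsets of a pool of keys \cite{Canetti99}, and uses randomness samplers \cite{Zuck97}.

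Section \ref{sec.not} fixes the notation and Section \ref{sec.game} defines the game. Section \ref{sec.shared} treats shared training data. Sections \ref{sec.large} and \ref{sec.small} treat independent training data in the two regimes. Section \ref{sec.margin} collects the results, and Section \ref{sec.conc} lists what remains open. Three technical lemmas are proved in the appendix.

\section{Notation and definitions}
\label{sec.not}

The alphabet $\XX$ is finite and contains the symbols $0$ and $1$. A \emph{source} is a two-sided stationary process over $\XX$. We write $P_X$ for the law of $X$ and for its finite dimensional marginals, $X_i^j$ for $(X_i,\dots,X_j)$, and $h(X)$ for the entropy rate. Bold letters denote sequences of length $n$, and $[m]=\{1,\dots,m\}$. Logarithms are natural, $\DD(\cdot\|\cdot)$ is the Kullback-Leibler divergence, and $\ip{Q}{g}=\sum_{\bz}Q(\bz)g(\bz)$.

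Weak convergence of sources is metrized by
\[
\rho(P,Q)=\sum_{k\ge1}2^{-k}\|P^k-Q^k\|_1,
\]
where $P^k$ is the law of a block of $k$ letters. To a sequence $\bx$ we attach its \emph{empirical source}, which is the periodic extension of $\bx$ shifted by a uniformly random amount. This gives a meaning to $\rho(\bx,X)$ and $\rho(\bx,\bx')$. Changing $\varepsilon n$ letters of $\bx$ moves its empirical source by at most $\sum_k2^{-k}2k\varepsilon=4\varepsilon$.

\subsection{Transport between sources}

Fix a distortion measure $d:\XX\times\XX\to[0,d_{\max}]$ with $d(a,a)=0$, and put $d(\by,\bz)=\sum_id(y_i,z_i)$. A \emph{joining} of $Y$ and $X$ is a stationary law $\mu$ of the pair $(Y,X)$ with marginals $P_Y$ and $P_X$. Its cost and its mutual information rate are
\[
d(\mu)=\E_\mu d(Y_0,X_0),\qquad I(\mu)=h(X)+h(Y)-h(\mu).
\]
For $0\le r\le\infty$ let
\begin{equation}
\Delta_r(X,Y)=\min\{d(\mu):\ \mu\text{ is a joining of $Y$ and $X$},\ I(\mu)\le r\}.
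\label{eq.Delta}
\end{equation}
The minimum is attained, by compactness and (F2) below. Since $I(\mu)\le h(X)$, we have $\Delta_r=\Delta_\infty$ for $r\ge h(X)$.

For the Hamming distortion, $\Delta_\infty$ is Ornstein's distance, denoted by $\bar d$. We write $X^{(n)}\to X$ when the sources $X^{(n)}$ are ergodic and $\bar d(X^{(n)},X)\to0$. This means that $X^{(n)}$ can be obtained from $X$ by changing a vanishing fraction of the letters.

\subsection{Facts from ergodic theory}

A \emph{B-process} is a stationary coding of an i.i.d.\ process. We use the following standard facts \cite{Orn74,Shields96,Glasner03}.
\begin{itemize}
\item[(F1)] If $X$ is ergodic, then $\rho(X_1^n,X)\to0$ and $-\frac1n\log P_X(X_1^n)\to h(X)$ in probability.
\item[(F2)] The entropy rate is affine and weakly upper semicontinuous. If $X$ and $X'$ are jointly stationary and $\Pr(X_0\ne X_0')=\varepsilon$, then $H(X_1^n|X_1'^{\,n})\le n(H_b(\varepsilon)+\varepsilon\log|\XX|)$, where $H_b$ is the binary entropy.
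\item[(F3)] Almost every ergodic component of a joining of two ergodic sources is a joining of the same sources.
\item[(F4)] The independent joining of a B-process and an ergodic source is ergodic. A stationary coding of $X$ and of an independent i.i.d.\ process is ergodic if $X$ is ergodic, and is a B-process if $X$ is one.
\item[(F5)] A B-process $X$ has a trivial tail $\sigma$-field. It is also finitely determined: if ergodic sources converge to $X$ weakly and in entropy rate, then they converge to $X$ in $\bar d$.
\item[(F6)] The ergodic sources form a complete metric space under $\bar d$, and so do the B-processes. The ergodic sources are weakly dense among all sources.
\end{itemize}

\section{Binary hypothesis testing game with ergodic sources}
\label{sec.game}

Let $X$ and $Y$ be ergodic sources. Fix a false positive level $\alpha\in(0,1)$ and a distortion level $D\ge0$. The training sizes $N=N(n)$ and $K=K(n)\ge1$ are known to both players, and we assume throughout that $N\to\infty$.

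\begin{definition}
\label{def.game}
The game with independent training data is the following zero-sum game. All the sequences drawn in it are independent.
\begin{itemize}
\item The Defender holds $T=(\bt_1,\dots,\bt_N)$, drawn from $X$. A \emph{test} is any function $\varphi(\bz;T)\in[0,1]$, the probability of accepting $\bz$, such that
\begin{equation}
\E\,\varphi(\bx;T)\ge1-\alpha
\label{eq.level}
\end{equation}
whenever $\bx,\bt_1,\dots,\bt_N$ are drawn from one and the same ergodic source.
\item The Attacker holds $K$ sequences $\bs_1,\dots,\bs_K$ drawn from $X$, and $K$ sequences drawn from his own source $Y$. An \emph{attack} $\psi$ is any randomized rule that uses these data to turn a further sequence $\by$, drawn from $Y$, into a sequence $\bz$ with $d(\by,\bz)\le nD$.
\item The Attacker's payoff is the false negative probability $P_{fn}(\varphi,\psi;X,Y)=\E\,\varphi(\bz;T)$.
\end{itemize}
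\end{definition}

A test that ignores its input achieves $P_{fn}=1-\alpha$. An attack with this payoff therefore makes the test useless.

\begin{definition}
\label{def.margin}
The Attacker \emph{wins} at $(X,Y,D)$ if, for every sequence of tests $\varphi_n$, there are attacks $\psi_n$ such that
\[
\liminf_n P_{fn}(\varphi_n,\psi_n;X^{(n)},Y)\ge1-\alpha\qquad\text{whenever }X^{(n)}\to X.
\]
The Defender \emph{resists} at $(X,Y,D)$ if there are tests $\varphi_n$ such that, for every sequence of attacks $\psi_n$, there are sources $X^{(n)}\to X$ with
\[
P_{fn}(\varphi_n,\psi_n;X^{(n)},Y)\to0.
\]
The \emph{security margin} $\SM(X,Y)$ is the number such that the Defender resists for all $D<\SM$ and the Attacker wins for all $D>\SM$.
\end{definition}

\subsection{Discussion}

The two outcomes exclude each other. In both, the Attacker knows the Defender's rule, but not his training data or his random coins.

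The perturbations $X^{(n)}$ serve the same purpose as in local minimax theory. If the source were fixed, an attack could have its law built in, and training data would play no role. We let the attack depend on $X$ and only ask that it tolerate a vanishing error in this knowledge. This freedom matters only in the converse, which it strengthens: none of the tests and attacks that we construct depends on $X$ or $Y$. Corollary \ref{cor.generic} gives a statement in which the source does not vary with $n$.

In \cite{BT14} there is one training sequence and the false positive probability decays exponentially. This is impossible over the ergodic class. By (F6) and continuity, \eqref{eq.level} extends to the mixture $\frac N{N+1}P_X+\frac1{N+1}P_Y$. Under this mixture, with probability at least $1/(e(N+1))$, the test sequence comes from $Y$ and all of $T$ comes from $X$. Hence any test rejects an unmodified output of $Y$ with probability at most $e(N+1)\alpha$. This is why we fix $\alpha$ and allow many training sequences.

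\subsection{Game variants}

In the game with \emph{shared training data}, the Attacker is given $T$ in place of $\bs_1,\dots,\bs_K$. The games with independent and shared data correspond to versions $a$ and $c$ in \cite{BT14}. We begin with the shared game, which provides the baseline.

\section{The game with shared training data}
\label{sec.shared}

The first lemma says that a small set of sequences with the statistics of $X$ cannot be close to a typical output of $Y$.

\begin{lemma}
\label{lem.cover}
Let $X,Y$ be ergodic, $r<\infty$, $D<\Delta_r(X,Y)$ and $\theta_n\to0$. Let $C_n\subset\XX^n$ be sets with $|C_n|\le e^{nr+o(n)}$ whose elements satisfy $\rho(\bz,X)\le\theta_n$. Then
\[
P_Y\{\by:\ d(\by,\bz)\le nD\text{ for some }\bz\in C_n\}\to0 .
\]
\end{lemma}
The proof is in Appendix \ref{app.cover}. The convergence is uniform over all sets obeying given bounds, since we may choose the worst set for each $n$.

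Put $N_0=\lceil2/\alpha\rceil$. The \emph{frequency test} rejects $\bz$ if
\begin{equation}
\rho(\bz,\bt_N)>\max_{i\le N_0}\rho(\bt_i,\bt_N).
\label{eq.freq}
\end{equation}
Here and below, a test accepts everything for the finitely many $n$ for which its definition does not apply.

\begin{lemma}
\label{lem.freq}
The frequency test has false positive probability at most $\alpha/2$ for every source. Moreover, let $X$ be ergodic and $0<\varepsilon_n\to0$. There are $\theta_n\to0$ with the following property. If $T$ is drawn from any source within $\bar d$-distance $\varepsilon_n$ of $X$, then with probability at least $1-\theta_n$ all accepted sequences satisfy $\rho(\bz,X)\le\theta_n$.
\end{lemma}
\begin{proof}
If $\bz$ is genuine, then $\bz,\bt_1,\dots,\bt_{N_0}$ are i.i.d.\ given $\bt_N$. So \eqref{eq.freq} has probability at most $1/(N_0+1)\le\alpha/2$.

For the second claim, $\E\rho(\bt_i,X)\le\beta_n:=\E\rho(X_1^n,X)+4\varepsilon_n$, and $\beta_n\to0$ by (F1). With probability at least $1-(N_0+1)\sqrt{\beta_n}$, all the sequences $\bt_i$ in \eqref{eq.freq} are within $\sqrt{\beta_n}$ of $X$. An accepted sequence is then within $3\sqrt{\beta_n}$ of $X$. Take $\theta_n=(N_0+3)\sqrt{\beta_n}$.
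\end{proof}

\begin{theorem}[Shared training data]
\label{th.shared}
Let $X,Y$ be ergodic.
\begin{enumerate}
\item If $D<\Delta_\infty(X,Y)$, the frequency test gives $P_{fn}\to0$ for all $X^{(n)}\to X$, even if the Attacker knows $T$ and the sources.
\item If $D>\Delta_\infty(X,Y)$, the Attacker wins the game with shared training data.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1) follows from Lemma \ref{lem.freq} and from Lemma \ref{lem.cover} with $r=\log|\XX|$.

For part 2), use (F3) to choose an ergodic joining $\mu$ of $Y$ and $X$ with $d(\mu)<D$. Write $X'=X^{(n)}$. Join $X'$ to $X$ so as to attain $\bar d(X,X')$, with $X'$ conditionally independent of $Y$ given $X$. This gives a stationary triple $(Y,X,X')$. Let $\nu_n$ be the law of $(Y_1^n,X_1'^{\,n})$. The ergodic theorem for $\mu$, and Markov's inequality for the number of letters in which $X$ and $X'$ differ, give
\begin{equation}
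\nu_n\{d(\by,\bx)>nD\}\to0.
\label{eq.coupling}
\end{equation}
The Attacker maximizes $\varphi(\bz;T)$ subject to $d(\by,\bz)\le nD$. Draw $(\by,\bx)$ from $\nu_n$, independently of $T$, and compare $\bz$ with $\bx$. By \eqref{eq.level}, $P_{fn}\ge1-\alpha-\nu_n\{d>nD\}$.
\end{proof}

\section{Independent training data: the case $K\ge\kappa nN$}
\label{sec.large}

The Attacker now has to estimate the function
\[
g(\bz)=\E\,\varphi(\bz;T).
\]
He forms $L=\lfloor K/N\rfloor$ disjoint groups $T_1,\dots,T_L$ of $N$ training sequences, and averages the corresponding copies of the Defender:
\[
\hat g(\bz)=\frac1L\sum_{l=1}^L\varphi(\bz;T_l).
\]
Simply maximizing $\hat g$ over exponentially many candidates may overfit. We therefore add a penalty.

Let $W(\bx|\by)$ be a strictly positive channel on $\XX^n$. Put $\Pi_{\by}(\bx)=\bx$ if $d(\by,\bx)\le nD$, and $\Pi_{\by}(\bx)=\by$ otherwise. Let $W_{\by}$ be the image of $W(\cdot|\by)$ under $\Pi_{\by}$. The \emph{surrogate attack} draws $\bz$ from a distribution $Q^*$ that maximizes
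\[
\Phi(Q)=\ip Q{\hat g}-\sqrt{\DD(Q\|W_{\by})/L}
\]
over the distributions $Q$ on $\{\bz:d(\by,\bz)\le nD\}$.

\begin{lemma}
\label{lem.surrogate}
Let $L\ge1$, let $\nu$ be any coupling of the length-$n$ laws of $Y$ and $X$, and put
\[
R=\E_\nu\log\frac{\nu(\bx|\by)}{W(\bx|\by)}.
\]
For every test, the surrogate attack achieves
\begin{equation}
P_{fn}\ge1-\alpha-\nu\{d(\by,\bx)>nD\}-\frac{\sqrt R+1}{\sqrt L}.
\label{eq.surrogate}
\end{equation}
\end{lemma}
\begin{proof}
Fix $\by$ and put $\xi=\hat g-g$. By Hoeffding's lemma, $\E e^{t\xi(\bz)}\le e^{t^2/(8L)}$ for every $\bz$ and real $t$. Take $t=\sqrt{2L}\,\Gamma$, with $\Gamma$ an independent standard normal variable, and average over $\Gamma$. This gives
\[
\E e^{L\xi(\bz)^2}\le\E e^{\Gamma^2/4}=\sqrt2 .
\]
Hence $\Xi=\log\ip{W_{\by}}{e^{L\xi^2}}$ is nonnegative and $\E\,\Xi\le\log\sqrt2<1$. The variational formula for the divergence gives $L\ip Q{\xi^2}\le\DD(Q\|W_{\by})+\Xi$ for all $Q$ simultaneously. Therefore
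\[
\ip{Q^*}{\xi}\le\sqrt{\DD(Q^*\|W_{\by})/L}+\sqrt{\Xi/L},
\]
which implies $\ip{Q^*}g\ge\Phi(Q^*)-\sqrt{\Xi/L}$.

Let $Q_{\by}$ be the image of $\nu(\cdot|\by)$ under $\Pi_{\by}$. It does not depend on the training data, and $\Phi(Q^*)\ge\Phi(Q_{\by})$. Averaging over the Attacker's training data and using the data processing inequality, we obtain
\[
\E\ip{Q^*}g\ge\ip{Q_{\by}}g-\sqrt{\DD\big(\nu(\cdot|\by)\,\|\,W(\cdot|\by)\big)/L}-1/\sqrt L .
\]
Now average over $\by$. The left side becomes $P_{fn}$, because $T$ is independent of $\bz$. By \eqref{eq.level}, the first term on the right has mean at least $1-\alpha-\nu\{d>nD\}$. Jensen's inequality bounds the mean of the square root by $\sqrt{R/L}$.
\end{proof}

For uniform $W$ we have $R\le n\log|\XX|$, which already suffices when $K/(nN)\to\infty$. To reach every $\kappa>0$, we choose $W$ as a universal code with side information.

\begin{theorem}[Large training set]
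\label{th.large}
Assume $\liminf K/(nN)>0$. For every sequence of tests there are attacks, not depending on the sources, such that $\liminf P_{fn}\ge1-\alpha$ for all ergodic $X,Y$ with $\Delta_\infty(X,Y)<D$ and all $X^{(n)}\to X$.
\end{theorem}
\begin{proof}
Consider the countable set of pairs $(k,V)$, where $k\ge1$ and $V$ is a strictly positive channel on $\XX^k$ with rational entries. Give them positive weights $w(k,V)$ that sum to one. Each pair defines a channel on $\XX^n$, which applies $V$ independently to consecutive blocks and draws the remaining letters uniformly. Let $W$ be the mixture of these channels.

Apply Lemma \ref{lem.surrogate} to the source $X'=X^{(n)}$ and to the coupling $\nu_n$ of \eqref{eq.coupling}. Since $\liminf L/n>0$, it suffices to prove that $R=o(n)$.

Given $k$, choose $V$ such that $-\E_\mu\log V(X_1^k|Y_1^k)\le H_\mu(X_1^k|Y_1^k)+1$. By stationarity,
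\[
-\E_{\nu_n}\log W\le-\log w(k,V)+k\log|\XX|-\frac nk\,\E\log V(X_1'^{\,k}|Y_1^k).
\]
The law of $(Y_1^k,X_1'^{\,k})$ converges to that of $(Y_1^k,X_1^k)$. Also, by (F2),
\[
H(X_1'^{\,n}|Y_1^n)\ge H(X_1^n|Y_1^n)-H(X_1^n|X_1'^{\,n})=n\big(h(\mu)-h(Y)\big)-o(n).
\]
As $R=-\E_{\nu_n}\log W-H(X_1'^{\,n}|Y_1^n)$, we obtain
\[
\limsup_n\frac Rn\le\frac{H_\mu(X_1^k|Y_1^k)+1}k-\big(h(\mu)-h(Y)\big).
\]
The right side tends to zero as $k\to\infty$.
\end{proof}

\section{Independent training data: the case $K=o(nN)$}
\label{sec.small}

Throughout this section,
\begin{equation}
\frac K{nN}\to0,\qquad\frac{\log K}n\to r<\infty.
\label{eq.regime}
\end{equation}
We first describe an attack that works above $\Delta_r$. We then show that no attack works below it.

\subsection{The replay attack}

The Attacker inserts $\by$ at a uniformly random position $I$ in a list of $K-1$ other sequences from $Y$. Call the resulting list $\by_1,\dots,\by_K$. By a fixed rule, he finds a permutation $\pi$ of $[K]$ that maximizes the number of indices $i$ with $d(\by_i,\bs_{\pi(i)})\le nD$. He outputs $\bs_{\pi(I)}$ if this meets the distortion constraint, and $\by$ otherwise.

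To analyze this attack we need the optimum in \eqref{eq.Delta} to be approached by ergodic joinings. This is the only point at which B-processes are needed.

\begin{lemma}
\label{lem.erg}
Let $X,Y$ be ergodic, and let one of them be a B-process.
\begin{enumerate}
\item If $r>0$ and $D>\Delta_r(X,Y)$, there is an ergodic joining $\mu$ with $I(\mu)<r$ and $d(\mu)<D$.
\item $\Delta_0(X,Y)=\sum_{a,b}P_Y(a)P_X(b)\,d(a,b)$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app.erg}. Part 2) is a case of a result of Berg \cite{Berg75}.

\begin{theorem}[Replay]
\label{th.replay}
Let $X,Y$ be ergodic, let one of them be a B-process, and let $D>\Delta_r(X,Y)$. Then the replay attack gives $\liminf P_{fn}\ge1-\alpha$ for all tests and all $X^{(n)}\to X$.
\end{theorem}
\begin{proof}
The position $I$ is independent of the two lists. Thus $\pi(I)$ is uniform and independent of the lists, and $\bs_{\pi(I)}$ has exactly the law of a genuine sequence. It is also independent of $T$. Let $Z$ be the size of a maximum matching between the lists, where only pairs with distortion at most $nD$ may be matched. Then
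\[
P_{fn}\ge1-\alpha-(1-\E Z/K).
\]

It remains to prove that $\E Z/K\to1$. It is enough to do so when the $\bs_j$ are drawn from $X$ itself and $D$ is replaced by some $D'<D$. Indeed, the sequences drawn from $X^{(n)}$ can be coupled to sequences drawn from $X$ so that the expected fraction of them which differ in more than $n(D-D')/d_{\max}$ letters tends to zero.

If $r=0$, take $\Delta_0<D'<D$. By Lemma \ref{lem.erg} and (F4), the independent joining is ergodic and has cost $\Delta_0$. So the identity permutation matches a fraction $1-o(1)$ of the pairs on average.

If $r>0$, take $\mu$ from Lemma \ref{lem.erg}, and choose $I(\mu)<r'<r$ and $d(\mu)<D'<D$. Put
\[
\Lambda(\by,\bx)=\frac{\mu(\by,\bx)}{P_Y(\by)P_X(\bx)},\qquad
f=\Lambda\cdot\mathbf 1\{\Lambda\le e^{nr'},\ d(\by,\bx)\le nD'\}.
\]
By (F1), applied to $\mu$ and to its marginals, $\E f(\by_i,\bs_j)\to1$. Give the pair $(i,j)$ the weight $f(\by_i,\bs_j)/K$. Given $\by_i$, the sum of the weights in row $i$ has mean at most $1$ and variance at most $e^{nr'}/K$. Its expected excess over $1$ is therefore at most $(e^{nr'}/K)^{1/2}$. The same holds for the columns.

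Scale down first the rows, and then the columns, whose sum exceeds $1$. What remains is a fractional matching of expected weight at least
\[
K\big(\E f-2(e^{nr'}/K)^{1/2}\big)=K(1-o(1)).
\]
In a bipartite graph, the maximum matching is at least as large as any fractional matching.
\end{proof}

\subsection{Fingerprinted sources}

The idea of the converse is to add to $X$ a faint fingerprint, determined by a secret table with somewhat more than $nK$ bits. Each sequence carries of the order of $n$ tag bits, copied from cells that depend on almost all of its content. It also discloses one row of the table.

The Attacker sees only a small fraction of the table, so he gets many tags wrong unless the content belongs to a short list. The Defender may see a much smaller fraction, but he needs to recognize only one wrong tag. Each of his sequences discloses about $n$ cells, and each cell is a wrong tag with probability about $n/(nK)$. He therefore succeeds when $nN/K$ is large.

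\emph{Parameters.} Let $\delta=\delta_n\to0$ and $p=e^{-2}|\XX|^{-6/\delta^2}$. By \eqref{eq.regime}, we can let $\delta$ decrease so slowly that
\begin{equation}
p\ge1/n\ \text{ for large }n,\qquad pN\to\infty,\qquad p^2\delta^4nN/K\to\infty.
\label{eq.slow}
\end{equation}
Put
\[
\ell=\lfloor\delta n\rfloor,\quad m=\lfloor\delta^2n\rfloor,\quad\gamma=\lceil\sqrt n\,\rceil,\quad b=\lfloor n/\ell\rfloor-2,\quad M=\left\lceil\frac{2Kn}{pm^2}\right\rceil .
\]
From now on $n$ is large. The first condition in \eqref{eq.slow} gives $m\ge n/\log n$ and $M\le3Kn^2$. Using also the other two conditions, we have
\begin{equation}
Kn\le\frac p2\,m^2M,\qquad m^2M\le e^{nr+o(n)},\qquad\frac{pN}M\to\infty.
\label{eq.params}
\end{equation}

\emph{Blocks.} A block has offsets $0,\dots,\ell-1$, which are used as follows.
\begin{itemize}
\item The offsets $0,\dots,\gamma-1$ carry the symbol $0$. The positive multiples of $\gamma$, and the offset $\ell-1$, carry the symbol $1$.
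\item The first $3m$ of the other offsets form the \emph{header}. It has three binary fields of length $m$, called the \emph{seed}, the \emph{disclosure} and the \emph{tag}.
\item The remaining offsets form the \emph{body}.
\end{itemize}
At most $\gamma+\ell/\gamma+1+3m\le4\delta\ell$ offsets lie outside the body. In a concatenation of blocks, a run of $\gamma$ zeros starts exactly at the beginnings of the blocks, whatever the headers and bodies contain.

The \emph{content} of a string of length $b\ell$ is obtained by cutting it into $b$ pieces of length $\ell$ and keeping the letters at body offsets. Let $\UU$ be the set of possible contents, so that $|\UU|\le|\XX|^n$.

\emph{The table.} The set of \emph{rows} is $\RR=[m]\times[M]$, and the set of \emph{cells} is $\RR\times[m]$. A table $\sigma$ assigns a bit to each of the $m^2M$ cells. It is accessed through public maps, given by the next lemma.

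\begin{lemma}
\label{lem.maps}
There are maps $a_j:\UU\to(\{j\}\times[M])\times[m]$, for $j\in[m]$, and $G:\UU\times\{0,1\}^m\to\RR$ with the following properties.
\begin{enumerate}
\item For every set $B$ of at most $pm^2M$ cells, fewer than $m^2M$ contents $u$ satisfy $a_j(u)\in B$ for at least $m/2$ indices $j$.
\item For every set $\RR'$ of more than $pmM/2$ rows, fewer than $mM$ contents $u$ satisfy $\Pr\{G(u,\zeta)\in\RR'\}<p/4$, where $\zeta$ is uniform on $\{0,1\}^m$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app.maps}. The maps do not depend on any source. Note that the cells $a_1(u),\dots,a_m(u)$ lie in distinct rows.

\emph{The source $X^\sigma$.} Independently of $X$, mark each integer with probability $q=1/(n^2N)$, and attach to each integer $\tau$ a uniform seed $\zeta_\tau\in\{0,1\}^m$. All these choices are independent. The offset $o_i$ of position $i$ is its distance from the last mark at or before $i$, reduced modulo $\ell$. Let $\tau=i-o_i$, and let $U_\tau$ be the content of $X_{\tau-b\ell}^{\tau-1}$. Define
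\[
X_i^\sigma=
\begin{cases}
X_i&\text{if $o_i$ is a body offset},\\
\text{the $k$-th bit of }\zeta_\tau&\text{if $o_i$ is the $k$-th seed offset},\\
\sigma\big(G(U_\tau,\zeta_\tau),k\big)&\text{if $o_i$ is the $k$-th disclosure offset},\\
\sigma\big(a_j(U_\tau)\big)&\text{if $o_i$ is the $j$-th tag offset},\\
\text{the prescribed $0$ or $1$}&\text{otherwise}.
\end{cases}
\]
By (F4), $X^\sigma$ is ergodic if $X$ is, and it is a B-process if $X$ is one. The probability that $o_0=k$ is proportional to $(1-q)^k$, and so is at most $2/\ell$. Hence
\begin{equation}
\bar d(X^\sigma,X)\le8\delta\qquad\text{for every }\sigma.
\label{eq.close}
\end{equation}
Each letter of $X^\sigma$ reads at most one cell. Which cell it reads is determined by $X$, the marks and the seeds, and does not depend on $\sigma$.

\subsection{The Defender's test}

A sequence $\bw$ is \emph{readable} if exactly one $\tau\in\{n-2\ell+2,\dots,n-\ell+1\}$ starts a run of $\gamma$ zeros, and the header of the block starting at $\tau$ is binary. We then denote the three fields of that header by $\zeta(\bw)$, $v(\bw)$ and $c(\bw)$. We denote the content of $w_{\tau-b\ell}^{\tau-1}$ by $u(\bw)$; note that $\tau-b\ell\ge2$. We say that $\bw$ \emph{discloses} the row $G(u(\bw),\zeta(\bw))$.

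A content has at least $(n-3\ell)(1-4\delta)\ge(1-7\delta)n$ letters. Therefore
\begin{equation}
\#\{\bw\text{ readable}:\ u(\bw)=u\}\le\ell\,|\XX|^{7\delta n}=e^{o(n)}\qquad\text{for every }u.
\label{eq.fiber}
\end{equation}

A readable $\bw$ \emph{conflicts} with a readable $\bw'$ if there are $j,k$ such that
\[
a_j(u(\bw))=\big(G(u(\bw'),\zeta(\bw')),k\big)\quad\text{and}\quad c_j(\bw)\ne v_k(\bw').
\]
In words, a tag bit of $\bw$ contradicts a bit disclosed by $\bw'$. A sequence is \emph{suspect} if it is not readable, or if it conflicts with one of $\bt_{N_0+1},\dots,\bt_N$.

The test $\varphi^*$ rejects $\bz$ if the frequency test does, or if
\begin{equation}
\bz\text{ is suspect and none of }\bt_1,\dots,\bt_{N_0}\text{ is suspect}.
\label{eq.tagtest}
\end{equation}
If $\bz$ is genuine, then $\bz,\bt_1,\dots,\bt_{N_0}$ are i.i.d.\ given the other training sequences. So \eqref{eq.tagtest} has probability at most $1/(N_0+1)\le\alpha/2$. Together with Lemma \ref{lem.freq}, this shows that $\varphi^*$ satisfies \eqref{eq.level} for every source, fingerprinted or not.

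\begin{theorem}[Small training set]
\label{th.converse}
Assume \eqref{eq.regime}. Let $X,Y$ be ergodic and $D<\Delta_r(X,Y)$. For every sequence of attacks $\psi_n$ there are sources $X^{(n)}\to X$ such that
\[
P_{fn}(\varphi_n^*,\psi_n;X^{(n)},Y)\to0 .
\]
If $X$ is a B-process, the sources $X^{(n)}$ can be taken to be B-processes.
\end{theorem}
\begin{proof}
If $r\ge h(X)$, then $\Delta_r=\Delta_\infty$, and Theorem \ref{th.shared} gives the claim with $X^{(n)}=X$. So let $r<h(X)$. Draw the bits of $\sigma$ independently and uniformly, and play the game with the source $X^\sigma$. We show that the mean of $P_{fn}$ over $\sigma$ tends to zero. Choosing for each $n$ a table that does at least as well as the mean then proves the theorem, by \eqref{eq.close}.

Each training sequence is generated from $\sigma$ and from its own copy of $X$, of the marks and of the seeds. We call this copy the \emph{underlying variables} of the sequence.

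\emph{Step 1: the Defender's sequences.} Let $E$ be the event that none of the Defender's $N$ sequences has a mark in positions $1,\dots,n$. Then $\Pr(E^c)\le nNq=1/n$. On $E$, every $\bt_i$ is readable, and its disclosure and tag agree with $\sigma$. Hence none of them is suspect, and $\varphi^*$ rejects every suspect $\bz$.

Let $U$ be the content of $X_1^{b\ell}$, let $\zeta$ be an independent uniform seed, and let $P_G$ be the law of $G(U,\zeta)$. The marks are independent of $X$ and of the seeds. So, given $E$, the rows disclosed by the $\bt_i$ are i.i.d.\ with law $P_G$. They are independent of $\sigma$ and of everything the Attacker holds.

\emph{Step 2: few rows are rarely disclosed.} Call a row \emph{light} if its $P_G$-probability is less than $p/(8mM)$. We claim that at most $pmM/2$ rows are light.

Suppose not. By part 2) of Lemma \ref{lem.maps}, there is a set $F$ of fewer than $mM$ contents such that the light rows have total probability at least $(p/4)\Pr(U\notin F)$. The number of strings of length $b\ell=n-o(n)$ with content in $F$ is at most $mM|\XX|^{4\delta n}\le e^{nr+o(n)}$. Since $r<h(X)$, (F1) gives $\Pr(U\in F)\le1/2$ for large $n$, uniformly in $F$. The light rows would thus have total probability at least $p/8$. But by definition their total probability is less than $p/8$. This proves the claim.

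\emph{Step 3: the contents that the Attacker can forge.} Let $B_A$ be the set of cells read in generating $\bs_1,\dots,\bs_K$. It is determined by the underlying variables of these sequences, and $|B_A|\le Kn$. Let $B$ consist of $B_A$ and of all cells in light rows. By \eqref{eq.params} and Step 2, $|B|\le pm^2M$. Put
\[
\FF=\{u\in\UU:\ a_j(u)\in B\text{ for at least $m/2$ indices }j\}.
\]
By part 1) of Lemma \ref{lem.maps}, $|\FF|<m^2M$. The set $\FF$ is independent of $\by$.

\emph{Step 4: contents outside $\FF$ are detected.} Condition on the underlying variables of $\bs_1,\dots,\bs_K$, on the restriction of $\sigma$ to $B_A$, on all sequences drawn from $Y$, and on the Attacker's coins. This fixes $\bz$, $B$ and $\FF$. The bits of $\sigma$ outside $B_A$ remain independent and uniform.

Suppose that $\bz$ is readable and $u(\bz)\notin\FF$. Then more than $m/2$ of the cells $a_j(u(\bz))$ lie outside $B$, and these cells are distinct. By Hoeffding's inequality, except with probability $e^{-m/16}$, at least $m/8$ of them satisfy $\sigma(a_j(u(\bz)))\ne c_j(\bz)$.

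These cells lie in distinct rows, none of which is light. The total $P_G$-probability of those rows is therefore at least
\[
\frac m8\cdot\frac p{8mM}=\frac p{64M}.
\]
On $E$, the sequence $\bz$ conflicts with every training sequence that discloses one of those rows. Conditioning also on $\sigma$ and using Step 1, we obtain
\begin{equation}
\Pr\{E,\ \bz\text{ is not suspect},\ u(\bz)\notin\FF\}\le e^{-m/16}+\exp\Big(-\frac{p(N-N_0)}{64M}\Big).
\label{eq.step4}
\end{equation}
The right side tends to zero by \eqref{eq.params}.

\emph{Step 5: contents in $\FF$ are too far from $\by$.} Take $\theta_n$ from Lemma \ref{lem.freq} with $\varepsilon_n=8\delta$, and put
\[
C=\{\bw\text{ readable}:\ u(\bw)\in\FF,\ \rho(\bw,X)\le\theta_n\}.
\]
This set is independent of $\by$. By \eqref{eq.params} and \eqref{eq.fiber}, its size is bounded by a deterministic quantity of the form $e^{nr+o(n)}$. Since $d(\by,\bz)\le nD$, Lemma \ref{lem.cover} gives $\Pr(\bz\in C)\to0$.

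If $\bz$ is accepted, then one of four events occurs: $E^c$, the exceptional event of Lemma \ref{lem.freq}, the event in \eqref{eq.step4}, or $\bz\in C$. Each has vanishing probability.
\end{proof}

The proof allows the Attacker to know $X$, $Y$, the test and the whole construction. Only the table is hidden from him, and it is equally hidden from the Defender.

\section{The security margin}
\label{sec.margin}

\begin{theorem}[Security margin with independent training data]
\label{th.main}
Let $X,Y$ be ergodic and $N\to\infty$.
\begin{enumerate}
\item If $\liminf K/(nN)>0$, then $\SM(X,Y)=\Delta_\infty(X,Y)$.
\item If $K/(nN)\to0$ and $\frac1n\log K\to r<\infty$, the Defender resists for all $D<\Delta_r(X,Y)$. If moreover $X$ or $Y$ is a B-process, then $\SM(X,Y)=\Delta_r(X,Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1) follows from part 1) of Theorem \ref{th.shared} and Theorem \ref{th.large}. Part 2) follows from Theorems \ref{th.converse} and \ref{th.replay}.
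\end{proof}

Whenever $\log K=O(n)$, every subsequence has a further subsequence that falls under one of the two cases. In this sense there is no intermediate regime.

The sources in Theorem \ref{th.converse} vary with $n$. The next result shows that any given attack also fails at fixed sources, and indeed at most of them in the sense of Baire category.

\begin{corollary}
\label{cor.generic}
Assume \eqref{eq.regime}, and fix $D$, an ergodic $Y$ and a sequence of attacks $\psi_n$. Let $\mathcal S$ be the space of ergodic sources, or that of B-processes, with the metric $\bar d$. The set
\[
\mathcal O=\{X\in\mathcal S:\ \Delta_r(X,Y)>D\}
\]
is open, and $\liminf_nP_{fn}(\varphi_n^*,\psi_n;X,Y)=0$ for all $X$ in a dense $G_\delta$ subset of $\mathcal O$.
\end{corollary}
\begin{proof}
Let $X^{(j)}\to X$ with $\Delta_r(X^{(j)},Y)\le D$, and let $\mu$ be a weak limit point of optimal joinings. By (F2), $h(X^{(j)})\to h(X)$, and then $I(\mu)\le r$. Also $d(\mu)\le D$. So the complement of $\mathcal O$ is closed.

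For fixed $n$, the payoff is a polynomial in the length-$n$ probabilities of $X$, and hence is $\bar d$-continuous. Thus
\[
F_k=\{X\in\mathcal O:\ P_{fn}(\varphi_n^*,\psi_n;X,Y)\ge1/k\text{ for all }n\ge k\}
\]
is closed in $\mathcal O$. It has no interior point $X$, since the sources $X^{(n)}\to X$ of Theorem \ref{th.converse} lie outside $F_k$ for large $n$. Baire's theorem and (F6) complete the proof.
\end{proof}

\subsection{Comparison with the memoryless game}

Suppose that $X$ and $Y$ are memoryless. Every joining satisfies $h(\mu)\le H(Y_0,X_0)$, with equality for memoryless joinings. So \eqref{eq.Delta} takes the single-letter form
\[
\Delta_r(X,Y)=\min\{\E\,d(Y_0,X_0):\ Y_0\sim P_Y,\ X_0\sim P_X,\ I(Y_0;X_0)\le r\}.
\]
In particular, $\Delta_\infty$ is the margin found in \cite{BT16}. Theorem \ref{th.main} identifies the amount of data the Attacker needs to attain that margin when the true source is only known to be close to a memoryless one.

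Now let the players have the same subexponential number of sequences, $K=N$, and let $X$ or $Y$ be a B-process. With shared data the margin is $\Delta_\infty$. With independent data it is
\[
\Delta_0=\sum_{a,b}P_Y(a)P_X(b)\,d(a,b),
\]
which is the cost of replacing $\by$ by an unrelated genuine sequence. The equivalence between the two versions of the game, proved in \cite{BT14} for memoryless sources, therefore fails over the ergodic class. The margin remains $\Delta_0$ even if $K=Nn^{0.99}$.

The gap can be large. Let $X$ and $Y$ both be fair coin sources, with the Hamming distortion. Then $\Delta_\infty=0$, while $\Delta_r=H_b^{-1}(\log2-r)$ for $0\le r\le\log2$, and $\Delta_0=1/2$. With $N=n$, an Attacker who holds $n^2$ sequences needs an arbitrarily small distortion. One who holds $o(n^2)$ sequences needs a budget large enough to change half of the letters.

\section{Concluding remarks}
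\label{sec.conc}

We have determined how the security margin depends on the training data of the two players when the sources are ergodic and the test is unrestricted. The threshold $nN$ comes from an asymmetry between their tasks. The Defender needs to find one inconsistency among about $n$ features of a sequence, whereas the Attacker must get all of them right. A universal code shows that this is the only loss, in order of magnitude, that the Attacker suffers.

Several questions remain. When $K=o(nN)$ and neither source is a B-process, we prove only the lower bound $\Delta_r$ on the margin. For a fixed source, Corollary \ref{cor.generic} gives detection along a subsequence of lengths, and we do not know whether all large lengths can be covered under the same condition on $K$. We have not computed error exponents, nor considered the computational cost of the strategies. Finally, the factor $n$ reflects the number of bits in a sequence, so it would be interesting to find what replaces it for continuous alphabets.

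\appendix

\subsection{Proof of Lemma \ref{lem.cover}}
\label{app.cover}

Suppose that the probability stays bounded away from zero along a subsequence. By (F1), there are $\theta_n'\to0$ and sets $A_n$, of probability bounded away from zero, such that every $\by\in A_n$ satisfies
\[
\rho(\by,Y)\le\theta_n',\qquad P_Y(\by)\le e^{-n(h(Y)-\theta_n')},
\]
and is within distortion $nD$ of some $\bz(\by)\in C_n$. In particular, $|A_n|\ge e^{nh(Y)-o(n)}$.

Let $\tilde Y$ be uniform on $A_n$ and let $\tilde Z=\bz(\tilde Y)$. Then
\begin{equation}
H(\tilde Y|\tilde Z)\ge\log|A_n|-\log|C_n|\ge n\big(h(Y)-r\big)-o(n).
\label{eq.condent}
\end{equation}
Let $\mu_n$ be the expectation of the empirical source of the pair $(\tilde Y,\tilde Z)$. It is stationary and has cost at most $D$, and its marginals converge weakly to $P_Y$ and $P_X$. Along a further subsequence, $\mu_n$ converges to a joining $\mu$ of $Y$ and $X$ with $d(\mu)\le D$.

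Fix $k$. The $n$ cyclic intervals $J$ of length $k$ cover each position $k$ times. By Shearer's inequality and the concavity of conditional entropy,
\[
kH(\tilde Y|\tilde Z)\le\sum_JH(\tilde Y_J|\tilde Z_J)\le nH_{\mu_n}(Y_1^k|X_1^k).
\]
Combining this with \eqref{eq.condent} and letting $n\to\infty$ gives $\frac1kH_\mu(Y_1^k|X_1^k)\ge h(Y)-r$. Letting $k\to\infty$ gives $h(\mu)-h(X)\ge h(Y)-r$, that is, $I(\mu)\le r$. Hence $\Delta_r\le D$, a contradiction. \hfill$\square$

\subsection{Proof of Lemma \ref{lem.erg}}
\label{app.erg}

The statement is unchanged if we exchange the sources and transpose $d$. So we may assume that $X$ is the B-process.

\emph{Part 1).} Mix an optimal joining with a small multiple of the independent one. Since $I$ is affine, this gives a joining $\mu$ with $I(\mu)<r$ and $d(\mu)<D$, which need not be ergodic.

For $k\ge2$, define a source $Z=Z^{(k)}$ as follows. Mark each integer independently with probability $k^{-2}$. Cut each interval between consecutive marks, from the left, into blocks of length $k$ and a shorter remainder. On each block, independently, draw $Z$ from the conditional law $\mu(X_1^k|Y_1^k)$ given the corresponding block of $Y$. On the remainders put $Z_i=0$. By (F4), the pair $(Y,Z)$ is ergodic.

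The remainders have density at most $1/k$. Given the marks, $(Y,Z)$ has on each block the $k$-letter law of $\mu$. A fixed window lies inside one block with probability tending to one, so $(Y,Z)$ converges weakly to $\mu$ as $k\to\infty$. Conditioning on $Y$ and on the marks gives
\[
h(Y,Z)\ge h(Y)+\Big(1-\frac1k\Big)\frac{H_\mu(X_1^k|Y_1^k)}k ,
\]
and therefore
\begin{equation}
\liminf_kh(Y,Z)\ge h(\mu).
\label{eq.joint}
\end{equation}
For every $j$, subadditivity gives $h(Y,Z)-h(Z)\le H(Y_1^j|Z_1^j)/j$. Letting first $k$ and then $j$ tend to infinity, we obtain
\[
\limsup_k\big(h(Y,Z)-h(Z)\big)\le h(\mu)-h(X).
\]
With \eqref{eq.joint}, this gives $\liminf h(Z)\ge h(X)$. By upper semicontinuity, $h(Z)\to h(X)$. Thus $\bar d(Z,X)\to0$ by (F5).

Join $X$ to $Z$ so as to attain $\bar d(Z,X)$, conditionally independently of $Y$ given $Z$. The result is a joining of the ergodic sources $(Y,Z)$ and $X$. By (F3), it has an ergodic component with the same two marginals in which $\Pr(Z_0\ne X_0)\le\bar d(Z,X)$. Let $\mu_k$ be the law of $(Y,X)$ in this component. Then $\mu_k$ is an ergodic joining, and $d(\mu_k)\to d(\mu)$. By (F2), $h(\mu_k)\ge h(Y,Z)-o(1)$. So \eqref{eq.joint} gives $\limsup I(\mu_k)\le I(\mu)<r$. Any large $k$ proves the claim.

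\emph{Part 2).} Let $I(\mu)=0$. Pinsker's formula \cite{Glasner03} states that
\[
H(X_{-k+1}^0\,|\,X_{-\infty}^{-k},Y)=k\big(h(\mu)-h(Y)\big),
\]
where we condition on the whole process $Y$. The right side equals $kh(X)=H(X_{-k+1}^0|X_{-\infty}^{-k})$. Hence $X_0$ and $Y$ are conditionally independent given $X_{-\infty}^{-k}$, so that
\[
\Pr(X_0=b\,|\,X_{-\infty}^{-k},Y)=\Pr(X_0=b\,|\,X_{-\infty}^{-k}).
\]
By (F5) and the reverse martingale theorem, the right side converges in $L^1$ to $P_X(b)$. Taking conditional expectations given $Y$ shows that $X_0$ is independent of $Y$. So every joining with $I(\mu)=0$ has the cost of the independent one. \hfill$\square$

\subsection{Proof of Lemma \ref{lem.maps}}
\label{app.maps}

Choose all the values of the maps independently and uniformly in their ranges.

\emph{Part 1).} Fix $B$, and let $p_j$ be the fraction of the range of $a_j$ that lies in $B$. Each range has $mM$ cells, so $\sum_jp_j\le pm$. For a fixed $u$, let $Z_u$ be the number of $j$ with $a_j(u)\in B$. Then $\E p^{-Z_u}\le\prod_j(1+p_j/p)\le e^m$. By Markov's inequality,
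\[
\Pr(Z_u\ge m/2)\le(e^2p)^{m/2}=|\XX|^{-3m/\delta^2}\le|\XX|^{-2n},
\]
where we used $m\ge2\delta^2n/3$. The variables $Z_u$ are independent. There are at most $2^{m^2M}$ sets $B$, and at most $|\XX|^{nm^2M}$ ways to choose $m^2M$ contents. So the property fails with probability at most $(2|\XX|^{-n})^{m^2M}$, which tends to zero.

\emph{Part 2).} Fix $\RR'$ and $u$. The fraction of seeds $\zeta$ with $G(u,\zeta)\in\RR'$ is an average of $2^m$ independent indicators with mean greater than $p/2$. By Hoeffding's inequality, it is less than $p/4$ with probability at most $\exp(-p^22^m/8)$. These events are independent for different $u$. A union bound over the sets $\RR'$ and over the choices of $mM$ contents bounds the probability of failure by
\[
\Big(2|\XX|^n\exp(-p^22^m/8)\Big)^{mM}.
\]
This tends to zero, because $p\ge1/n$ and $m\ge n/\log n$. Hence maps with both properties exist for all large $n$. \hfill$\square$

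\end{document}
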